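\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\begin{document}
\title{Nuclear dependence in Drell-Yan transverse momentum distribution
to all orders in multiple scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the nuclear enhancement of the Drell-Yan spectrum at $q_T\sim Q$
for any number of scatterings in a nucleus of independent nucleons. At tree
level we obtain the coefficient of $(A^{1/3}/Q^2)^n$ in closed form for every
$n$, in all soft-hard and double-hard channels, and we sum the series. Its first
term is the known twist-4 result. At every order, the interference between the
two mechanisms loses a power of $A^{1/3}$, and the summed series violates the
Lam-Tung relation with a fixed sign. We then consider the one-loop correction to
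single hard scattering and show that a soft parton, rescattering any number of
times, generates only even powers of $1/Q$. The term linear in $1/q_T$ expected
from fully coherent energy loss cancels, because the recoil parton is not observed.
\end{abstract}
\maketitle

\section{Introduction}

Lepton pairs produced on nuclei have a broader transverse momentum distribution
than those produced on nucleons \cite{NA10,E772}. Luo, Qiu and Sterman described
such effects as power corrections enhanced by the nuclear size \cite{LQS}. Guo
applied their method to the Drell-Yan spectrum at transverse momentum $q_T$
comparable to the pair mass $Q$ \cite{Guo}. The correction of relative order
$A^{1/3}/Q^2$ consists of a soft-hard and a double-hard process. Their
interference was argued to be small.

Later work added the lepton angular distribution \cite{FSSM} and the
next-to-leading order corrections to the $q_T$-integrated and $q_T^2$-weighted
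cross sections \cite{KQWX}. Most recently, Datta {\it et al.} analyzed the full
set of graphs at $q_T\sim Q$, including the exchange of soft quarks \cite{Datta}.
All these calculations stop at twist four. Repeated scattering has been summed
for the broadening at small $q_T$ \cite{Fries,KTV}, and for photon bremsstrahlung
by a quark in a gluon field \cite{Brems}. For real photons the latter has been
matched to the high-twist expansion through twist four \cite{Fu}. Smearing a hard
cross section with initial-state kicks is also a familiar model of the Cronin
effect \cite{Cronin}. To our knowledge, the higher orders of the full
large-$q_T$ spectrum, with its annihilation and double-hard channels, have not
been derived.

A second question is whether the expansion starts at $1/Q^2$ at all. When a hard
process has colored partons in both the initial and the final state, soft
radiation with long formation time changes the energy of the final system by a
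fraction of order $\alpha_s\ell/q_T$, where $\ell$ is the nuclear broadening
\cite{FCEL}. This fully coherent energy loss is expected to affect the Compton
process for photons and lepton pairs \cite{FCEL,AP}. Such a term would dominate
the twist-4 correction at large $q_T$, in conflict with the power counting of
Refs.~\cite{LQS,QS}.

In this paper we address both questions. We compose the $S$-matrices of single
nucleons, which replaces the analysis of poles graph by graph. This gives the
leading nuclear enhancement at every twist, Eq.~(\ref{main}), and its sum,
Eq.~(\ref{sum}). The same formalism shows that the linear term is absent from
the inclusive spectrum.

Sec.~II sets up the formalism and states our assumptions. Secs.~III and IV treat
the soft-hard and double-hard contributions, and Sec.~V bounds their
interference. Soft radiation is the subject of Sec.~VI. In Sec.~VII we collect
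the results and discuss their size and limits.

\section{General formalism}

\subsection{Kinematics and single scattering}

Consider $h(p')+A(p)\to\ell^+\ell^-(q)+X$. The momentum per nucleon $p$ is along
the plus direction. A beam parton $c$ has momentum $P=x'p'$ along the minus
direction. We define
\begin{equation}
S=2p^+P^-,\quad z=\frac{q^-}{P^-},\quad x_a=\frac{Q^2}{zS},\quad
x_b=\frac{q_T^2}{z(1-z)S},\quad x=x_a+x_b .
\label{kin}
\end{equation}
We write $\Sigma=d\sigma/dQ^2dq_T^2dy$ and regard it as a function of $Q^2$,
$q^-$ and $\bq_T$. Note that $dq_T^2\,dy=d^2q_T\,dq^-/(\pi q^-)$. We also
abbreviate the beam average $\sum_c\int dx' f_{c/h}(x')$ by $\int_c$.

Single scattering gives $\Sigma^S=A\int_c h_c$, with
\begin{equation}
h_c=\sigma_0\,\frac{3\alpha_s}{4\pi(1-z)S^2}\sum_a\frac{f_a(x)}{x}\,
|\overline M_{ca}|^2 ,\qquad \sigma_0=\frac{4\pi\alpha_{em}^2}{9Q^2}.
\label{h}
\end{equation}
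Here $f_a$ is the parton distribution per nucleon. In these variables the
standard matrix elements \cite{Guo} are
\begin{subequations}
\begin{align}
|\overline M_{q\bar q}|^2&=\frac{8e_q^2}{9}\left[\frac{zx_b}{(1-z)x}
 +\frac{(1-z)x}{zx_b}+\frac{2x_a}{(1-z)x_b}\right],\\
|\overline M_{qg}|^2&=\frac{e_q^2}{3}\left[1-z+\frac1{1-z}
 -\frac{2z^2x_ax_b}{(1-z)x^2}\right],\\
|\overline M_{gq}|^2&=\frac{e_q^2}{3}\left[\frac{x}{zx_b}+\frac{zx_b}{x}
 -\frac{2(1-z)x_a}{x_b}\right].
\end{align}
\end{subequations}

\subsection{Scattering on many nucleons}

We use $t=y^-$ as time. Partons with nonzero minus momentum are quantized in the
gauge $A^-=0$. The nucleus acts on them through its quark and gluon fields. We
make three assumptions.
\begin{itemize}
\item[(i)] The nucleons are independent, unpolarized color singlets. Their
density $\nu(\br,t)$ is a fixed, smooth, single-peaked profile of compact
support, dilated by the radius $R\propto A^{1/3}$. Transverse gradients of $\nu$
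and corrections of order $1/A$ are neglected.
\item[(ii)] The fields of a nucleon occupy a region that does not grow with $A$.
They carry no minus momentum, and their transverse momenta are below a scale
$\mu\ll q_T$. Each struck nucleon supplies two fields, the fewest that can form
a singlet.
\item[(iii)] $Q$ is large, with $z$, $x_a$ and $x_b$ fixed and nonzero.
\end{itemize}
The neglect of minus momenta, which omits elastic energy loss, is shared with
Refs.~\cite{LQS,Guo}.

Let $U$ be the $S$-matrix between on-shell states in the fields of a nucleon at
$t=0$. It includes radiation before and after that nucleon. For a nucleon at
time $t$ it becomes $U_t=e^{iHt}Ue^{-iHt}$, where $H$ is the total plus momentum.
Suppose that $m$ nucleons occupy disjoint intervals of $t$. The evolution can be
cut between any two of them, and the M\o ller operators on the two sides of the
cut cancel. The full $S$-matrix is then $U_{t_m}\cdots U_{t_1}$, whatever the
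formation times are. This is Bogoliubov's causal factorization \cite{BS}. If two
nucleons overlap, one separation is limited to the nucleon size, so such
configurations are smaller by $A^{-1/3}$ and we drop them.

Each nucleon can now be traced out separately. The density matrix $\rho$ of the
fast system obeys
\begin{equation}
\frac{d\rho}{dt}=\nu(\br,t)\,{\cal L}_t\rho,\qquad
{\cal L}_t\rho=\int d^2r_N\left[{\rm Tr}_N\,U_t(\rho\otimes\rho_N)U_t^\dagger
-\rho\right],
\label{master}
\end{equation}
where $\rho_N$ is the state of a nucleon at transverse position $\br_N$.
Equations of this type are familiar for a particle in a gas or a plasma
\cite{Lindblad}. The map ${\cal L}$ keeps the total minus and transverse momenta
equal in the amplitude and its conjugate.

Let ${\cal N}(q)$ count the virtual photons, weighted by their leptonic decay.
Integrating Eq.~(\ref{master}), we have
\begin{equation}
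\Sigma=\int d^2r\int dt\,\nu(\br,t)\,{\rm tr}\left[{\cal O}_t\,\rho(t)\right],
\qquad {\cal O}_t=\int d^2r_N\,\langle U_t^\dagger{\cal N}U_t-{\cal N}\rangle_N .
\label{O}
\end{equation}
At lowest order in $\alpha_{em}$ a photon does not rescatter. By unitarity,
${\cal O}$ then vanishes between two states that both contain the photon, and
all later nucleons drop out. Iterating Eq.~(\ref{master}), the term with $m$
nucleons is
\begin{equation}
\int d^2r\!\!\int\limits_{t_1<\dots<t_m}\prod_{j=1}^m dt_j\,\nu(\br,t_j)\;
{\rm tr}\Big[{\cal O}\,e^{-i\Delta_{m-1}\tau_{m-1}}{\cal L}\cdots
e^{-i\Delta_1\tau_1}{\cal L}\,\rho_0\Big].
\label{iter}
\end{equation}
Here $\rho_0$ describes the beam, $\tau_j=t_{j+1}-t_j$, and $\Delta_j$ is the
difference of plus momenta between the amplitude and its conjugate in the $j$th
interval.

At tree level the final state consists of the photon and one recoil parton $d$.
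Each side of the cut therefore contains exactly one $1\to2$ splitting, whose
relative transverse momentum is $q_T$ up to terms of order $\mu$. Between
nucleons, each side holds one parton, two partons, or the photon and a parton.
We call these sectors $1$, $2$ and $\gamma$. Up to relative corrections of order
$\mu/q_T$, their plus momenta differ by
\begin{equation}
E_2-E_1=x_bp^+,\qquad E_\gamma-E_2=x_ap^+,\qquad E_\gamma-E_1=xp^+ .
\label{gaps}
\end{equation}

Equation~(\ref{iter}) thus has three kinds of terms. In soft-hard terms both
sides stay in sector 1 until the last nucleon. In double-hard terms both sides
enter sector 2 at the same nucleon and stay there until the last one. In all
other terms the two sides are in different sectors during some interval, and we
call these interference terms. When all the $\Delta_j$ vanish, the integrals over
positions give
\begin{equation}
N_m=\frac1{m!}\int d^2r\,\Theta(\br)^m\propto A^{1+(m-1)/3},\qquad
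\Theta(\br)=\int dt\,\nu(\br,t).
\label{Nm}
\end{equation}

\section{Soft-hard contribution}

\subsection{Rescattering of one parton}

In sector 1 the parton has the same momentum on both sides, so $\Delta_j=0$. Its
density matrix is proportional to the unit matrix in color and helicity. Hence
${\cal L}$ acts as a collision operator. On a function $F_c(\bk)$ of the flavor
and transverse momentum of the parton, its adjoint is
\begin{equation}
(KF)_c(\bk)=\sum_{c'}\int d^2l\,\frac{d\sigma_{c\to c'}}{d^2l}
\left[F_{c'}(\bk+\bl)-F_c(\bk)\right].
\label{K}
\end{equation}
The second term collects the graphs with both fields on one side, and is fixed
by unitarity. The soft-hard term with $n+1$ nucleons is
\begin{equation}
\Sigma_n^{SH}=N_{n+1}\int_c\,(K^n\tilde h)_c(\bk=0),
\label{SHgen}
\end{equation}
where $\tilde h_c(\bk)$ is the single-scattering cross section of an on-shell
parton with transverse momentum $\bk$.

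The terms of Eq.~(\ref{K}) with $c'\ne c$ describe the conversion between quarks
and gluons by soft-quark exchange, studied at twist four in Ref.~\cite{Datta}.
Equations~(\ref{SHgen}) and (\ref{DHgen}) below include them to all orders. Their
dependence on $Q$ is set by the quark distribution at very small momentum
fraction. For the twist expansion we follow Ref.~\cite{Guo} and keep only
soft-gluon exchange.

The field $A^+$ enters the light-front Hamiltonian as a spin-independent
potential. It gives $d\sigma_{c\to c}/d^2l=C_cV(l,x_s)$, where $C_c=C_F$ or
$C_A$, $V$ is the Fourier transform of $\langle A^+A^+\rangle_N$, and
$x_s=(l^2+2\bl\cdot\bk)/(2p^+k^-)$. The two fields commute at spacelike
separation, so $V$ is even in $x_s$. It is smooth in $x_s$ by assumption (ii).
Since $x_s$ is at most of order $l/Q$, expansion of Eq.~(\ref{K}) gives
\begin{equation}
K=\frac{C_c\,\kappa}{4}\,\nabla_k^2+O(Q^{-4}),\qquad
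\kappa=\int d^2l\;l^2\,V(l,0)=\frac{\pi^2\alpha_s}{2}\,[xf_g(x)]_{x\to0}.
\label{kappa}
\end{equation}
The last equality is the standard relation between broadening and the gluon
distribution \cite{BDMPS}.

\subsection{Dependence on the kick}

No new graph is needed for $\tilde h_c$. Consider the light-front boost \cite{KS}
\begin{equation}
k^-\to k^-,\qquad \bk\to\bk+k^-\mathbf u,\qquad
k^+\to k^++\mathbf u\cdot\bk+\tfrac12k^-\mathbf u^2 ,
\label{boost}
\end{equation}
applied to every momentum. It leaves $p$, the flux and the measure
$d^2q_T\,dq^-/q^-$ unchanged. It gives the beam parton a transverse momentum
$\bk=P^-\mathbf u$, and shifts $\bq_T$ by $z\bk$. Therefore, at fixed $Q^2$ and
$q^-$,
\begin{equation}
\tilde h_c(\bk)=h_c(\bq_T-z\bk).
\label{shift}
\end{equation}

\subsection{Final result for soft-hard processes}

By Eq.~(\ref{shift}), $\nabla_k^2$ can be replaced by $z^2\nabla_{q}^2$. On a
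function of $w=q_T^2$ we have $\frac14\nabla_q^2=\partial_ww\partial_w$. Moreover
$(\partial_ww\partial_w)^n=\partial_w^nw^n\partial_w^n$, since both operators
send $w^a$ to $[a(a-1)\cdots(a-n+1)]^2w^{a-n}$. Finally, $w=z(1-z)Sx_b$. Define
\begin{equation}
\omega=\frac{\kappa}{z(1-z)S},\qquad
{\cal D}_n=\frac{\partial^n}{\partial x_b^n}\;x_b^n\;
\frac{\partial^n}{\partial x_b^n},
\label{D}
\end{equation}
with derivatives taken at fixed $z$, $S$ and $x_a$. The leading power of
Eq.~(\ref{SHgen}) is then
\begin{equation}
\Sigma_n^{SH}=N_{n+1}\int_c\,(z^2C_c\,\omega)^n\,{\cal D}_nh_c .
\label{SH}
\end{equation}

For $n=1$ the operator acting on $h_c$ is
\begin{equation}
z^2\omega\,{\cal D}_1=\kappa\left[\frac{q_T^2}{(1-z)^2S^2}\,
\frac{\partial^2}{\partial x^2}+\frac{z}{(1-z)S}\,\frac{\partial}{\partial x}\right].
\end{equation}
This is the combination of derivatives found in Ref.~\cite{Guo}. The three hard
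parts given there equal $C_c|\overline M_{ca}|^2/(16e_q^2)$. The results agree,
including normalization, when the twist-4 distribution takes its
independent-nucleon value $T_a(x,A)=\frac12N_2\,[xf_g]_{x\to0}\,f_a(x)$.

\section{Double-hard contribution}

\subsection{Removal of the recoil parton}

After the splitting, both sides contain a parton $c'$ with minus momentum $q^-$
and the recoil parton $d$. At tree level the two scatter independently in the
nuclear fields, so $U=U_{c'}\otimes U_d$. The free evolution factorizes in the
same way. The last nucleon annihilates $c'$ and does not touch $d$.

We may therefore trace over $d$ immediately after the splitting. Unitarity of
$U_d$ removes every graph in which $d$ is struck, including those with one field
on $c'$ and one on $d$. The reduced density matrix of $c'$ is diagonal in
momentum. Thus $\Delta_j=0$ again, and the rescattering of $c'$ is described by
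$K$. With $n+1$ nucleons,
\begin{equation}
\Sigma_n^{DH}=N_{n+1}\int_c\,\sum_{j=0}^{n-1}
\left(K^{j}\,G\,K^{n-1-j}\,\sigma_B\right)_c(\bk=0).
\label{DHgen}
\end{equation}
Here $G$ is the inclusive cross section for $c\to c'$ at large transverse
momentum on one nucleon, and $\sigma_B$ is the Born cross section for
$c'+\bar c'\to\gamma^*$.

\subsection{Final result for double-hard processes}

At leading twist and $\bk=0$, the kernel $G$ is
\begin{equation}
\frac{d\sigma_{c\to c'}}{dq_T^2\,dy}=\frac{\pi\alpha_s^2}{(1-z)S^2}
\sum_b\frac{f_b(x_b)}{x_b}\,\hat H_{cb\to c'}(z).
\end{equation}
The Born process passes the momenta $q^-$ and $\bq_T$ of $c'$ to the photon, with
$d\sigma_B/dQ^2=\sigma_0e_{c'}^2f_{\bar c'}(x_a)/(zS)$. Their product is
\begin{equation}
g_c=\sigma_0\,\frac{\pi\alpha_s^2}{z(1-z)S^3}\sum_{b,c'}e_{c'}^2\,
f_{\bar c'}(x_a)\,\frac{f_b(x_b)}{x_b}\,\hat H_{cb\to c'}(z).
\label{g}
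\end{equation}
The $\hat H$ are the usual $2\to2$ matrix elements \cite{CKR}. With $\bar z=1-z$,
\begin{subequations}
\begin{align}
\hat H_{qg\to q}&=\frac{1+z^2}{\bar z^2}+\frac49\Big(z+\frac1z\Big), &
\hat H_{gg\to q}&=\frac16\Big(\frac z{\bar z}+\frac{\bar z}z\Big)
 -\frac38(z^2+\bar z^2),\\
\hat H_{qq'\to q}&=\frac49\,\frac{1+z^2}{\bar z^2}, &
\hat H_{qq\to q}&=\frac49\Big(\frac{1+z^2}{\bar z^2}+\frac{1+\bar z^2}{z^2}\Big)
 -\frac{8}{27z\bar z},\\
\hat H_{q\bar q\to q'}&=\frac49(z^2+\bar z^2), &
\hat H_{q\bar q\to q}&=\frac49\Big(\frac{1+z^2}{\bar z^2}+z^2+\bar z^2\Big)
 +\frac{8z^2}{27\bar z}.
\end{align}
\end{subequations}
Here $q'$ is a quark or antiquark of another flavor. The other channels follow by
charge conjugation, and by $z\leftrightarrow\bar z$ when the two incoming or the
two outgoing partons are exchanged.

A kick $\bk_1$ before the splitting acts as in Eq.~(\ref{shift}). A kick $\bk_2$
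after it is passed to the photon in full. Neither changes $x_a$. The argument of
$g_c$ is therefore $\bq_T-z\bk_1-\bk_2$. In Eq.~(\ref{DHgen}), each $K$ to the
left of $G$ becomes $z^2C_c\kappa\nabla_q^2/4$, and each $K$ to the right becomes
$C_F\kappa\nabla_q^2/4$. We obtain
\begin{equation}
\Sigma_n^{DH}=N_{n+1}\int_c\,\omega^{n-1}\sum_{j=0}^{n-1}(z^2C_c)^jC_F^{\,n-1-j}\;
{\cal D}_{n-1}\,g_c .
\label{DH}
\end{equation}
For $n=1$, the channels $qg\to q$, $gg\to q$ and $gq\to q$ reproduce the three
double-hard terms of Ref.~\cite{Guo}, with
$T^D(x_a,x_b,A)=\frac12N_2f_{\bar c'}(x_a)f_b(x_b)$.

\section{Relation between soft-hard and double-hard scattering}

It remains to bound the interference terms. Take the first interval $j$ in which
the two sides are in different sectors, and let $x_0=\min(x_a,x_b)$. The phase in
Eq.~(\ref{iter}) depends on $t_j$ with frequency $\Omega=\Delta_j-\Delta_{j-1}$,
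where $\Delta_0=0$. By Eq.~(\ref{gaps}), $|\Omega|\ge x_0p^+/2$ for $\mu\ll q_T$.
For a single-peaked profile, integration by parts gives
$|\int dt\,\nu\,e^{i\Omega t}|\le2\nu_{\max}/|\Omega|$ on any interval. The other
times are still ordered. The whole time integral is thus bounded by
\begin{equation}
\frac{4\nu_{\max}}{x_0p^+}\,\frac{\Theta^{m-1}}{(m-1)!}
=\frac{4m}{x_0ML}\,\frac{\Theta^m}{m!}.
\label{bound}
\end{equation}
Here $M$ is the nucleon mass, and $L=p^+\Theta/(M\nu_{\max})$ is the length of
the path in the nuclear rest frame. Hence Eqs.~(\ref{SHgen}) and (\ref{DHgen})
give the complete leading power of $A$ for each number of nucleons, with or
without soft-quark exchange.

This bound does not yet cover the twist expansion, because derivatives with
respect to the kicks also act on the phases and bring down powers of $\tau_j$. We
now show that, for soft-gluon exchange, the conclusion holds at each twist.

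First, every nucleon costs at least a factor $1/Q^2$. A field $A^+$ that is
independent of transverse position only rotates all colors by the same matrix.
Such a rotation commutes with $\rho$ and ${\cal N}$, so this field contributes to
neither ${\cal L}\rho$ nor ${\cal O}$. The two gluon fields of a nucleon carry
transverse momenta $\bl$ and $-\bl$. After the azimuthal average, the expansion
therefore starts at order $l^2$, with a twist-2 gluon matrix element. Two quark
fields give a twist-2 matrix element directly. In both cases the nucleon
contributes $\nu\,dt$, of dimension mass squared, times a dimensionless function.
A term with $m$ nucleons is then suppressed at least by $Q^{-2(m-1)}$ relative to
single scattering.

Second, intervals with both sides in the same sector carry no phase for any
values of the kicks. For sector 1 this was shown in Sec.~III. If both sides are
in sector 2, the only remaining vertices that can absorb quark fields are the two
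annihilations. These fields come from one nucleon, so the trace over $d$ in
Sec.~IV applies. Powers of $\tau_j$ therefore appear only in intervals with
unequal sectors. For these intervals, with $\varphi$ smooth and of compact
support, repeated integration by parts gives
\begin{equation}
\int_0^\infty d\tau\,\tau^k e^{-i\Delta\tau}\varphi(\tau/R)
=\frac{k!\,\varphi(0)}{(i\Delta)^{k+1}}+O(1/R).
\end{equation}
Such an interval produces no power of $R$. Every other interval produces one
power, and so does $t_1$.

At relative order $Q^{-2n}$ at most $n+1$ nucleons can take part. The highest
power $R^{n+1}$ per unit area requires exactly $n+1$ nucleons and no interval
with unequal sectors. Its coefficient is the sum of Eqs.~(\ref{SH}) and
(\ref{DH}).

\section{Soft radiation}

At the next order in $\alpha_s$ there is one more parton, real or virtual. Let
$k$ be its momentum, and define
\begin{equation}
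\xi=\frac{k^+}{p^+},\qquad \zeta=\frac{k^-}{P^-},\qquad
\xi\zeta=\frac{k_T^2}{S}\equiv\epsilon .
\end{equation}
If $\xi$ or $\zeta$ stays away from zero, the parton is collinear to the nucleus
or to the beam, and the usual collinear expansion applies. Fully coherent energy
loss comes from the soft region $\xi\sim\zeta\sim k_T/Q$.

Double-hard terms are already of order $1/Q^2$. We therefore consider the terms
in which one nucleon supplies the hard parton to both sides, while any number of
other nucleons exchange soft gluons. This is also the setting of
Ref.~\cite{FCEL}. We select small $\xi$ and $\zeta$ with a smooth cutoff. The
transverse momenta of the soft parton and of the exchanged gluons, denoted
together by $\bl_i$, are held at fixed generic values.

We shall show the following. After integration over $\zeta$ and an average over
common rotations of the $\bl_i$, the expansion at large $Q$ and fixed $A$ contains
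only integer powers of $1/Q^2$, each with at most one power of $\ln Q$. The soft
parton may be a gluon or a quark.

\subsection{Singularities of the integrand}

Let $1'$ denote the sector with a beam parton and the soft parton. In
Eq.~(\ref{O}),
\begin{equation}
{\rm tr}\,{\cal O}\rho={\cal O}_{11}\rho_{11}+{\cal O}_{1'1'}\rho_{1'1'}
+2\,{\rm Re}\,{\cal O}_{11'}\rho_{1'1}.
\end{equation}
A loop inside ${\cal O}_{11}$ is the one-loop correction to $h_c$.
Equation~(\ref{shift}) applies to it unchanged and gives only even powers. We
examine the remaining factors as functions of $\xi$, $\zeta$ and $\bl_i/Q$. We
call a factor {\it regular} if it is an integer power of $\zeta$ times a function
that is smooth in these variables near the origin. Since $1/\xi=\zeta/\epsilon$,
integer powers of $\xi$ are regular as well.

The density matrix $\rho$ does not involve the hard process. In an intermediate
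state with total transverse momentum $\bl$, in which the soft parton carries
$\bk'$, the energy difference is
\begin{equation}
E_{1'}-E_1=\frac{(\bk'-\zeta\bl)^2}{2P^-\zeta(1-\zeta)}
=\xi p^+\,\frac{(\bk'-\zeta\bl)^2}{(1-\zeta)\,k_T^2}.
\label{soft}
\end{equation}
Time integrals over a finite range give entire functions of such differences,
and those that extend to infinity give their inverses. The vertices are rational
in $\zeta$ once the spins are summed, because the two spinors of a soft quark line
combine into a polynomial in its momentum. Thus $\rho$ is regular for any number
of rescatterings, including its virtual corrections.

The factors ${\cal O}_{11}$ at lowest order and ${\cal O}_{1'1'}$ are tree-level
cross sections, the second with the soft parton as a spectator. They are smooth.

In ${\cal O}_{11'}$ the soft parton is attached to the hard process. Let the
nuclear parton carry $x_1p$ in the amplitude and $x_2p$ in the conjugate, where
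$x_2-x_1=(E_{1'}-E_1)/p^+$. The nucleon correlator is smooth in $x_1$ and $x_2$ by
assumption (ii). There are four kinds of attachment.
\begin{itemize}
\item[(a)] On an internal hard line, all propagators stay off shell by an amount
of order $Q^2$. The result is smooth, apart from the factor $1/k^-$ in the spin
sum of the soft parton.
\item[(b)] On the beam parton, the new denominator is Eq.~(\ref{soft}) times a
smooth nonzero factor.
\item[(c)] On the nuclear parton, the new denominator is $(x_1p+k)^2=x_1\zeta S$
or $(x_2p-k)^2=-x_2\zeta S$.
\item[(d)] On the recoil parton, the new denominator is $2p_d\cdot k$.
\end{itemize}
The first three are regular. The last is not, since it vanishes when $k$ is
parallel to $p_d$, which happens at $\zeta\sim k_T/q_T$.

\subsection{Cancellation of the recoil pole}

A graph of type (d) has two adjacent propagators, with momenta $p_d$ and $p_d+k$,
and either of them can be cut. In the real cut, the soft parton reaches the final
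state and is emitted by the recoil parton in the conjugate amplitude. In the
virtual cut, the recoil parton absorbs it in the amplitude. The photon is the
only observed particle, so both cuts enter ${\cal O}_{11'}$ with the same weight.

Both denominators are linear in $x_1$:
\begin{equation}
p_d^2=2p^+p_d^-\,(x_1-x_r),\qquad (p_d+k)^2=2p^+(p_d^-+k^-)\,(x_1-x_v).
\end{equation}
Since $p_d^-\simeq(1-z)P^-$, the zeros $x_r$ and $x_v$ are smooth functions of
$\xi$, $\zeta$ and $\bl_i/Q$. Collect the numerator, the color factor, the hard
propagators, the two constant factors above and the nucleon correlator into a
function $W(x_1)$. It is regular, and it is the same for both cuts. Their sum is
\begin{align}
\int dx_1\,W(x_1)\left[\frac{\delta(x_1-x_r)}{x_1-x_v-i0}
+\frac{\delta(x_1-x_v)}{x_1-x_r+i0}\right]
&=\frac{W(x_r)-W(x_v)}{x_r-x_v}\nonumber\\
&=\int_0^1d\lambda\,W'\big(x_v+\lambda(x_r-x_v)\big).
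\label{cuts}
\end{align}
This is regular. The mechanism is the one by which final-state rescattering
cancels in Ref.~\cite{LQS}, applied here to a radiated parton. Nucleons behind
the hard collision do not disturb it, because they have already dropped out of
Eq.~(\ref{O}).

\subsection{Final result for soft radiation}

The whole integrand is now regular, so we can expand it in $\bl_i/Q$, uniformly
in $\xi$ and $\zeta$. After the spin sum it is invariant under longitudinal boosts
and transverse rotations. At fixed $z$, $x_a$, $x_b$, $\xi$ and $\zeta$, it
depends on the large scale only through $Q^2$ and the products
$\bq_T\cdot\bl_i$. An odd power of $Q$ thus comes with an odd power of these
products, and the average over rotations removes it. Negative powers of $\zeta$
are removed with $1/\zeta=\xi S/k_T^2$, which introduces only even powers of $Q$.

Every term is therefore an even power of $Q$ times an integral
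\begin{equation}
I(\epsilon)=\int_0^\infty\frac{d\zeta}{\zeta}\,\Phi(\epsilon/\zeta,\zeta),
\end{equation}
where $\Phi(\xi,\zeta)$ is smooth up to the axes, has compact support, and is
independent of $Q$. Take the Mellin transform and integrate by parts $N$ times in
each variable:
\begin{equation}
\int_0^\infty d\epsilon\,\epsilon^{\sigma-1}I(\epsilon)
=\int d\xi\,d\zeta\,(\xi\zeta)^{\sigma-1}\Phi
=\frac{\int d\xi\,d\zeta\,(\xi\zeta)^{\sigma+N-1}\,
\partial_\xi^N\partial_\zeta^N\Phi}{[\sigma(\sigma+1)\cdots(\sigma+N-1)]^2}.
\end{equation}
The transform has at most double poles, at $\sigma=0,-1,-2,\dots$, and it
decreases rapidly along vertical lines. Inverting it gives
\begin{equation}
I(\epsilon)\simeq\sum_{j\ge0}\epsilon^j\,(a_j+b_j\ln\epsilon),
\qquad \epsilon=k_T^2/S .
\label{even}
\end{equation}
No half-integer power of $\epsilon$ appears, which proves the statement. Terms
that survive as $Q\to\infty$ are of leading twist, and by the factorization
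theorem \cite{CSS} they belong to the parton distributions. The first power
correction from the soft region is of order $(\ln Q)/Q^2$.

It is useful to see how a linear term can appear in an approximate treatment. Let
$\bv=\zeta\,\mathbf p_{dT}/(1-z)$, so that $|\bv|\simeq\zeta q_T/(1-z)$. For a
soft gluon, Eq.~(\ref{cuts}) is proportional to
\begin{equation}
\frac{\bk\cdot(\bk-\bv)}{(\bk-\bv)^2}\,(x_r-x_v),\qquad
x_r-x_v\simeq\frac{(\bk-\bv)^2}{\zeta S}.
\end{equation}
The azimuthal average of the first factor is $\theta(k_T-|\bv|)$. An energy-loss
prescription keeps only a shift proportional to the gluon energy, here the term
$\bv^2/(\zeta S)\propto\zeta$. It gives
\begin{equation}
\int\frac{d\zeta}{\zeta}\;\zeta\,\theta(k_T-|\bv|)=(1-z)\,\frac{k_T}{q_T},
\end{equation}
which is the linear term. However, the other parts of the shift are equally large
at $|\bv|\sim k_T$. With the full shift the denominator cancels and the average is
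simply $\xi$. No trace of the direction of the recoil parton remains.

\section{Results and discussions}

Under assumptions (i)--(iii), with soft-gluon exchange, the tree-level term of
relative order $(A^{1/3}/Q^2)^n$ is
\begin{equation}
\Sigma_n=N_{n+1}\int_c\Big[(z^2C_c\,\omega)^n\,{\cal D}_nh_c
+\omega^{n-1}\sum_{j=0}^{n-1}(z^2C_c)^jC_F^{\,n-1-j}\,{\cal D}_{n-1}g_c\Big].
\label{main}
\end{equation}
Its ingredients are defined in Eqs.~(\ref{h}), (\ref{Nm}), (\ref{D}) and
(\ref{g}). Besides the parton distributions and the nuclear density, it needs only
the constant $\kappa$, which already appears at twist four. The first new term is
the twist-6 correction
\begin{equation}
\Sigma_2=N_3\int_c\Big[(z^2C_c\,\omega)^2\,
\frac{\partial^2}{\partial x_b^2}\,x_b^2\,\frac{\partial^2h_c}{\partial x_b^2}
+(z^2C_c+C_F)\,\omega\,
\frac{\partial}{\partial x_b}\,x_b\,\frac{\partial g_c}{\partial x_b}\Big].
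\end{equation}

To sum the series, define the Gaussian average
\begin{equation}
\langle F\rangle_D=\int_{|\bk|<q_T/2}\frac{d^2k}{\pi D}\,e^{-k^2/D}F(\bq_T-\bk)
\simeq\sum_{n\ge0}\frac{D^n}{n!}\Big(\frac{\nabla_q^2}{4}\Big)^nF .
\end{equation}
The cutoff excludes the collinear region and does not affect the expansion. Then
\begin{equation}
\Sigma=\int_c\int d^2r\left[\int_0^\Theta d\theta\,
\langle h_c\rangle_{z^2C_c\kappa\theta}
+\int_0^\Theta d\theta_2\int_0^{\theta_2}d\theta_1\,
\langle g_c\rangle_{\kappa[z^2C_c\theta_1+C_F(\theta_2-\theta_1)]}\right].
\label{sum}
\end{equation}
The expansion of Eq.~(\ref{sum}) reproduces Eq.~(\ref{main}), because the integral
of $\theta_1^j(\theta_2-\theta_1)^k/(j!\,k!)$ is $\Theta^{j+k+2}/(j+k+2)!$.

The derivation extends to the lepton angles. Choose the polar axis along $p$ in
the rest frame of the pair. The corresponding polarization vectors are the
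light-front ones, and the boost (\ref{boost}) maps them into each other. The
double-hard photon is produced by annihilation on a parton moving along this
axis. It is purely transverse and azimuthally symmetric, so it contributes to
neither of the angular coefficients $A_0$ and $A_2$. For single scattering, the
Lam-Tung relation \cite{LT} gives $A_0h_c=A_2h_c\equiv w_c\ge0$. A kick turns the
production plane by the angle $\phi$ between $\bq_T$ and $\bq_T-z\bk$, which
multiplies the $A_2$ term by $\cos2\phi$. Hence
\begin{equation}
(A_0-A_2)\,\Sigma=\int_c\int d^2r\int_0^\Theta d\theta\,
\langle 2\sin^2\!\phi\;w_c\rangle_{z^2C_c\kappa\theta}\ \ge\ 0 .
\end{equation}
The first term of its expansion is $N_2\int_cz^2C_c\kappa\,w_c/q_T^2$. A violation
from soft-hard scattering was found at twist four in Ref.~\cite{FSSM}, and its
origin in non-coplanarity is as described in Ref.~\cite{Peng}. The formula above
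fixes its size and sign to all orders.

We can estimate when the higher orders matter. Approximate the nucleus by a
uniform sphere, and let $\delta_c=C_c\kappa N_2/A$ be the mean squared kick of
the beam parton. For a local power law $h_c\propto(q_T^2)^{-a}$, Eq.~(\ref{SH})
relative to single scattering is
\begin{equation}
\frac{3\,(8/3)^n}{(n+3)\,(n+1)!}\left[\frac{\Gamma(a+n)}{\Gamma(a)}\right]^2
\left(\frac{z^2\delta_c}{q_T^2}\right)^n .
\end{equation}
The ratio of twist six to twist four is $\frac{32}{45}(a+1)^2z^2\delta_c/q_T^2$.
The value $\lambda^2=0.05$~GeV$^2$ used in Ref.~\cite{Guo} corresponds to
$\delta_q=(4\pi^2\alpha_s/3)\lambda^2A^{1/3}\approx0.75$~GeV$^2$ for tungsten and
$\alpha_s=0.2$. For $a=4$, $z=1/2$ and $q_T=3$~GeV, the ratio is then about $0.4$
for a beam quark and $0.8$ for a beam gluon. It is proportional to $\delta_c$, and
falls to $0.05$ for a quark if $\delta_q=0.1$~GeV$^2$.

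The higher orders also matter at the edge of phase space. If
$f_a\sim(1-x)^\beta$, the $n$th soft-hard term grows as $(1-x)^{-2n}$ relative to
single scattering. The rise of the nuclear ratio found there in Ref.~\cite{Guo}
is the first term of this series. Equation~(\ref{sum}) stays finite at the edge.

Our results have several limits. They use independent nucleons, whereas the
twist-4 formula of Ref.~\cite{Guo} holds for general matrix elements. By
Eq.~(\ref{bound}), the tree-level results require $x_0ML\gg1$, which excludes small
$q_T$ and very small $x$. We have not computed the coefficients in
Eq.~(\ref{even}). They include the known energy loss of the incoming parton, of
order $\alpha_sA^{2/3}/Q^2$ \cite{BDMPS}. Finally, the cancellation in
Eq.~(\ref{cuts}) needs an unobserved recoil parton. It says nothing against fully
coherent energy loss in hadron, jet or photon-jet production, where the two cuts
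have different weights.

In summary, the leading nuclear enhancement of the large-$q_T$ Drell-Yan spectrum
is determined at every twist by twist-2 cross sections and a single broadening
constant. At one loop, soft radiation accompanying a single hard scattering adds
no odd power of $1/q_T$, in parallel with the absence of linear corrections in
the vacuum spectrum \cite{Caola}. The coherent energy shift anticipated for the
Compton channel in Refs.~\cite{FCEL,AP} is therefore absent from the inclusive
spectrum in this regime.

\end{document}
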